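\documentclass[10pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Extremal proofs of Sherman's theorems on ultrapowers of $\text{II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, complete proofs of three theorems of Sherman: (1) the characterization of approximately inner automorphisms by their ultrapowers; (2) the persistence of outerness in the ultrapower; (3) the classification, by the trace, of unital *-homomorphisms from a separable nuclear C*-algebra into the ultrapower of a $\text{II}_1$ factor. The proof of (2) is one paragraph and needs no lemma. The usual proof of (3) rests on Connes' theorem that injective factors are hyperfinite. Ours starts from the definition of nuclearity and replaces that theorem by the second derivative test at a maximum on the unitary group.
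\end{abstract}

\maketitle

\section{Introduction}

A little history will show what there is to simplify.

Sherman proved in \cite{S} that two unital *-homomorphisms from a separable nuclear C*-algebra into a tracial ultrapower are unitarily equivalent as soon as they induce the same trace. He obtained this from an approximate version due to Ding and Hadwin (\cite{DH}), which depends on Connes' theorem that injective $\text{II}_1$ factors are hyperfinite (\cite{C}). The later accounts known to us also pass through hyperfiniteness (for instance \cite[Proposition 2.1]{CGNN} and \cite[Proposition 9.2]{TC}). That deduction is quick, but the theorem behind it is substantial, even in the simplified proofs of Haagerup (\cite{H1}) and Popa (\cite{Po}). In the same paper Sherman showed that outer automorphisms have outer ultrapowers, by first establishing that the inner automorphisms are complete in a uniform metric.

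We reach both results directly. In each case we choose an extremal element and write down what its extremality says.

\smallskip

Throughout, $\M$ is a $\text{II}_1$ factor, not assumed separable, and $\omega$ is a free ultrafilter on $\mathbb{N}$. We write $\tau$ for the tracial state of any $\text{II}_1$ factor, $\langle x,y\rangle=\tau(y^*x)$, $\|x\|_2=\langle x,x\rangle^{1/2}$, and $\U(\cdot)$ for unitary groups. The letter $\N$ denotes a tracial ultraproduct $\prod_\omega \M_j$ of $\text{II}_1$ factors: bounded sequences $(x_j)$, modulo those with $\lim_\omega\|x_j\|_2=0$. The ultrapower $\M^\omega$ is the case $\M_j=\M$. We use the standard facts that $\N$ is a $\text{II}_1$ factor, and that its contractions, unitaries and projections have representing sequences of the same kind. A nonzero corner $p\N p=\prod_\omega p_j\M_jp_j$ is again such an ultraproduct.

For an automorphism $\theta$ of $\M$, put $\theta^\omega((x_j))=(\theta(x_j))$. An automorphism is \textit{approximately inner} if on each finite set it is a $\|\cdot\|_2$-limit of inner automorphisms. It is \textit{$\aleph_0$-locally inner} if on each countable set it coincides with an inner automorphism.

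We prove all three results announced in the abstract of \cite{S}, with no added hypotheses.

\begin{itemize}
\item Approximate innerness of $\theta$ is equivalent to $\aleph_0$-local innerness of $\theta^\omega$ (Theorem \ref{T:ai}).
\item If $\theta$ is outer, so is $\theta^\omega$ (Theorem \ref{T:outer}).
\item Unital *-homomorphisms from a separable nuclear C*-algebra into $\N$ are classified up to unitary equivalence by their traces (Theorem \ref{T:nuc}).
\end{itemize}

The first already had a minimal proof, which we repeat for completeness. Table \ref{Tab} shows what changes in the other two. For the third, the saving is in the argument as a whole: the work formerly done by Connes' theorem is done here in three short lemmas. Indeed, Section \ref{S:end} recovers that theorem for $\text{II}_1$ factors with separable predual.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|p{5.9cm}|p{5.9cm}|}
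\hline
& \textbf{Earlier proof} & \textbf{Proof given here} \\ \hline
Theorem \ref{T:outer} & Dixmier's theorem, comparison of two metrics on $\U(\M)/\mathbb{T}$, completeness & the shortest vector in a convex set \\ \hline
Theorem \ref{T:nuc} & injective implies hyperfinite, then matrix units and reindexing & a hypertrace, a second derivative, and Zorn's lemma \\ \hline
\end{tabular}
\end{center}
\caption{Ingredients of the two proofs.}\label{Tab}
\end{table}

The individual tools are old. The shortest-vector argument is classical (see \cite{Ch}), and its use in Theorem \ref{T:outer} may well be familiar to experts. Lemma \ref{L:vectors} is Connes' passage from a hypertrace to almost central Hilbert--Schmidt operators (\cite{C}, see also \cite[Section 6.2]{BO}). Lemma \ref{L:second} is a form of the little noncommutative Grothendieck inequality of Pisier and Haagerup (\cite{Pi,H2}), and its proof is Haagerup's.

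The closest earlier argument for Theorem \ref{T:nuc} is in \cite{H1}, where Haagerup constructs trace-preserving approximate factorizations through matrix algebras, and then uses random sums to turn a family of approximate intertwiners into a unitary. Marrakchi's ultrapower implementation of binormal states (\cite{Ma}), which shortens several of Connes' arguments, is also related. What we contribute is the step in Lemma \ref{L:nonzero}. Applied to an ergodic average, the Grothendieck inequality produces a bounded intertwiner, with no matrix approximations, random sums or spectral truncations.

\section{Innerness before and after taking the ultrapower}

We begin with the approximate statement, arguing as in \cite{S}.

\begin{theorem}[{\cite[Theorem 2.1]{S}}] \label{T:ai}
Let $\theta$ be an automorphism of $\M$, and consider the conditions
\begin{enumerate}
\item $\theta$ is approximately inner;
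\item $\theta^\omega$ is $\aleph_0$-locally inner;
\item $\theta^\omega$ is approximately inner;
\item some unitary of $\M^\omega$ implements $\theta$ on $\M$.
\end{enumerate}
The first three are equivalent and follow from $(4)$. They imply $(4)$ when $\M$ is countably generated, but not for every $\M$.
\end{theorem}

\begin{proof}
Assume (1), and let $X^k=(x^k_j)$, $k\in\mathbb{N}$, be elements of $\M^\omega$. Choose unitaries $u_j$ with $\|\theta(x^k_j)-u_jx^k_ju_j^*\|_2<1/j$ for $k\le j$. Then $(u_j)$ implements $\theta^\omega$ on every $X^k$, which is (2). Clearly (2) implies (3), and (2) applied to a countable generating set gives (4). Under (3) or (4), for a finite $F\subset\M$ and $\varepsilon>0$ there are unitaries $u_j$ with $\lim_\omega\max_{x\in F}\|\theta(x)-u_jxu_j^*\|_2<\varepsilon$. One of the $u_j$ then verifies (1).

Finally, let $\M$ be the tracial tensor product of uncountably many copies of $\mathbb{M}_2$, and let $\theta$ act on each copy by interchanging the two basis vectors. It is inner on finite tensor products, so (1) holds. Any sequence of unitaries lies in the tensor product of countably many copies, and so commutes with another copy, on which $\theta$ is nontrivial. Thus (4) fails.
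\end{proof}

\begin{theorem}[{\cite[Theorem 2.5]{S}}] \label{T:outer}
If $\theta$ is an outer automorphism of $\M$, then $\theta^\omega$ is outer.
\end{theorem}

\begin{proof}
Fix $u\in\U(\M)$, and let $K$ be the $\|\cdot\|_2$-closed convex hull of $\{\theta(v)uv^* \mid v\in\U(\M)\}$. It lies in the unit ball of $\M$, which is $\|\cdot\|_2$-complete. The isometries $x\mapsto\theta(v)xv^*$ preserve $K$, so they fix its unique shortest vector $a$. Thus $\theta(v)a=av$ for all $v$. It follows that $a^*a$ is central, so $a$ is a scalar multiple of a unitary. As $\theta$ is outer, $a=0$. Since $0\in K$, some $v$ satisfies $\re\langle\theta(v)uv^*,u\rangle<\frac12$, that is,
$$\|\theta(v)-uvu^*\|_2^2=2-2\re\langle\theta(v)uv^*,u\rangle>1.$$
Given a unitary $U=(u_j)$ of $\M^\omega$, choose such a $v_j$ for each $u_j$. Then $V=(v_j)$ satisfies $\|\theta^\omega(V)-UVU^*\|_2\ge1$.
\end{proof}

\begin{remark}
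The coordinates never interact in this proof. So it applies to any ultrafilter on any set, and it shows that an ultraproduct $(\theta_j)$ of different outer automorphisms is outer too.
\end{remark}

\section{Unitary equivalence for maps into ultraproducts} \label{S:maps}

Let $L(a)$ and $R(a)$ denote left and right multiplication by $a\in\N$ on $L^2(\N)$. Call an operator \textit{elementary} if it has the form
$$S=\sum_{k=1}^\infty t_kL(a_k)R(b_k),\qquad \sum_k|t_k|<\infty,\quad \|a_k\|,\|b_k\|\le1.$$
These operators form a unital *-algebra, and they map $\N$ into $\N$.

The next lemma is the usual reindexing principle. Let $\mathcal{X}$ be the unit ball or the unitary group of $\N$, and let $\mathcal{X}_j$ be the corresponding subset of $\M_j$. Call $f:\mathcal{X}\to\mathbb{R}$ \textit{coordinatewise} if $f((x_j))=\lim_\omega f_j(x_j)$ for some uniformly bounded functions $f_j:\mathcal{X}_j\to\mathbb{R}$. For elementary $S$, the function $x\mapsto\|Sx\|_2$ is coordinatewise, as one sees by lifting the $a_k$ and $b_k$ to sequences of contractions. So is any continuous function of finitely many coordinatewise functions.

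\begin{lemma} \label{L:attain}
A coordinatewise function attains its infimum and its supremum.
\end{lemma}

\begin{proof}
Choose $x_j$ with $f_j(x_j)$ within $1/j$ of $\inf f_j$, respectively $\sup f_j$.
\end{proof}

\begin{remark}
This already gives \cite[Theorem 3.1]{S}. Let $\pi,\rho$ be unital *-homomorphisms from a separable C*-algebra into $\N$, and let $\{x^k\}$ be dense in its unit ball. The function $u\mapsto\sum_k2^{-k}\|\rho(x^k)u-u\pi(x^k)\|_2$ is coordinatewise on $\U(\N)$, because the series converges uniformly in all coordinates. If $\pi$ and $\rho$ are approximately unitarily equivalent in $\|\cdot\|_2$, its infimum is $0$, and a minimizer conjugates $\pi$ to $\rho$.
\end{remark}

For the nuclear case we use two textbook results. Let $\HS$ be the Hilbert space of Hilbert--Schmidt operators on $L^2(\N)$. For $\xi\in\HS$ and $a,b\in\N$, write $a\xi b$ for the composition $L(a)\,\xi\,L(b)$.

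\begin{enumerate}
\item[(A)] There is a *-homomorphism $\Phi:C^*(L(\N),R(\N))\to\B(\HS)$ with $\Phi(L(a)R(b))\xi=a\xi b$. Indeed, multiplication is injective on the algebraic tensor product of a factor and its commutant, and the spatial norm is the least C*-norm on a tensor product (\cite[Section IV.4]{T}). The action on $\HS\cong L^2(\N)\otimes\overline{L^2(\N)}$ is spatial.
\item[(B)] Positive trace class operators satisfy the Powers--St\o rmer inequality $\|D^{1/2}-D'^{\,1/2}\|_{\HS}^2\le\|D-D'\|_1$ (\cite[Lemma 4.1]{PS}).
\end{enumerate}

From now on $\A$ is a separable unital C*-algebra that is \textit{nuclear}: its minimal and maximal tensor products with every C*-algebra agree. We fix unital *-homomorphisms $\pi,\rho:\A\to\N$ with $\tau\circ\pi=\tau\circ\rho$. An \textit{intertwiner} is an element $y\in\N$ with $\rho(x)y=y\pi(x)$ for all $x\in\A$.

Nuclearity is used only to find approximate intertwiners in $\HS$.

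\begin{lemma} \label{L:vectors}
There is a net of unit vectors $\xi_\alpha\in\HS$ such that, for all $g\in\U(\A)$ and $a\in\N$,
$$\|\rho(g)\xi_\alpha\pi(g)^*-\xi_\alpha\|_{\HS}\to0,\qquad \langle a\xi_\alpha,\xi_\alpha\rangle\to\tau(a),\qquad \langle\xi_\alpha a,\xi_\alpha\rangle\to\tau(a).$$
\end{lemma}

\begin{proof}
Let $(\h,\Omega)$ be the GNS space of the common trace, with left and right actions $\ell$ and $r$ of $\A$. Put $\PP=r(\A)'\supset\ell(\A)$. Since $\A^{\op}$ is nuclear, $b\otimes x\mapsto\langle b\,r(x)\Omega,\Omega\rangle$ is a state on $\PP\otimes_{\min}\A^{\op}$. Extend it to a state $\psi$ on $\B(\h)\otimes_{\min}\A^{\op}$. For $g\in\U(\A)$, this state takes the value $1$ at the unitary $\ell(g)\otimes g^*$, so it is invariant under conjugation by that unitary. Hence the state $\varphi=\psi(\,\cdot\otimes1)$ on $\B(\h)$ satisfies
\begin{equation} \label{E:hyper}
\varphi\circ\Ad\ell(g)=\varphi\quad(g\in\U(\A)),\qquad \varphi(b)=\langle b\Omega,\Omega\rangle\quad(b\in\PP).
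\end{equation}
Choose density operators with $\Tr(D_\alpha\,\cdot\,)\to\varphi$ weak*. Then $\ell(g)D_\alpha\ell(g)^*-D_\alpha\to0$ weakly in the trace class. After passing to convex combinations of tails (Hahn--Banach, for finitely many $g$ at a time), we may assume this convergence is in norm. By (B), $\|\ell(g)D_\alpha^{1/2}\ell(g)^*-D_\alpha^{1/2}\|_{\HS}\to0$.

The isometry $V_\pi:\h\to L^2(\N)$, $\ell(x)\Omega\mapsto\pi(x)$, carries $\ell$ to $L\circ\pi$ and $r$ to $R\circ\pi$. Therefore $V_\pi^*L(a)V_\pi\in\PP$, and $\varphi(V_\pi^*L(a)V_\pi)=\tau(a)$. The same holds for $V_\rho$. Put $\xi_\alpha=V_\rho D_\alpha^{1/2}V_\pi^*$. The three limits follow from
\begin{gather*}
\rho(g)\xi_\alpha\pi(g)^*=V_\rho\,\ell(g)D_\alpha^{1/2}\ell(g)^*\,V_\pi^*,\\
\langle a\xi_\alpha,\xi_\alpha\rangle=\Tr(D_\alpha V_\rho^*L(a)V_\rho),\qquad
\langle\xi_\alpha a,\xi_\alpha\rangle=\Tr(D_\alpha V_\pi^*L(a)V_\pi). \qedhere
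\end{gather*}
\end{proof}

The following inequality will bring us back from $\HS$ to the unit ball of $\N$.

\begin{lemma} \label{L:second}
For every elementary $S$ there are $u\in\U(\N)$ and self-adjoint $c,d\in\N$ with
$$S^*S\le L(c)+R(d),\qquad \tau(c)=\tau(d)=\|Su\|_2^2.$$
\end{lemma}

\begin{proof}
By Lemma \ref{L:attain}, some $u$ maximizes $\|Su\|_2$ on $\U(\N)$. Put $c=\re[u(S^*Su)^*]$ and $d=u^*cu$; both have trace $\|Su\|_2^2$. For self-adjoint $h\in\N$, the function
$$t\mapsto\|S(e^{ith}u)\|_2^2=\big\|Su+itS(hu)-\tfrac{t^2}{2}S(h^2u)\big\|_2^2+O(t^3)$$
has a maximum at $t=0$. Its coefficient of $t^2$ is therefore nonpositive:
$$\|S(hu)\|_2^2\le\re\langle S(h^2u),Su\rangle=\tau(ch^2).$$
Write an arbitrary $x\in\N$ as $(h+ik)u$ with $h,k$ self-adjoint. Then $2(h^2+k^2)=xx^*+ux^*xu^*$, so
$$\|Sx\|_2^2\le2\|S(hu)\|_2^2+2\|S(ku)\|_2^2\le\tau(cxx^*)+\tau(dx^*x)=\langle(L(c)+R(d))x,x\rangle. \qedhere$$
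\end{proof}

\begin{lemma} \label{L:nonzero}
There is a nonzero intertwiner.
\end{lemma}

\begin{proof}
Let $g_1,g_2,\dots$ be unitaries generating $\A$, and define elementary operators
$$W_k=L(\rho(g_k))R(\pi(g_k)^*),\qquad T=\sum_{k\ge1}2^{-k}W_k,\qquad S_n=\tfrac1n(1+T+\dots+T^{n-1}).$$
Fix $n$, and take $u,c,d$ for $S_n$ from Lemma \ref{L:second}. The vectors of Lemma \ref{L:vectors} are asymptotically fixed by each $\Phi(W_k)$, hence by $\Phi(T)$ and $\Phi(S_n)$. Applying $\Phi$ to $S_n^*S_n\le L(c)+R(d)$ gives
$$1=\lim_\alpha\|\Phi(S_n)\xi_\alpha\|_{\HS}^2\le\lim_\alpha\langle c\xi_\alpha+\xi_\alpha d,\xi_\alpha\rangle=\tau(c)+\tau(d)=2\|S_nu\|_2^2.$$
So $y_n=S_nu$, which is an average of unitaries and hence a contraction, has $\|y_n\|_2>\frac12$. Also $\|Ty_n-y_n\|_2=\frac1n\|T^nu-u\|_2\le\frac2n$.

It follows that the coordinatewise function $\|Ty-y\|_2+\max(0,\frac12-\|y\|_2)$ has infimum $0$ on the unit ball. Lemma \ref{L:attain} gives $y\ne0$ with $Ty=y$. Since the $W_k$ are unitary,
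$$\sum_k2^{-k}\|W_ky-y\|_2^2=2\re\langle y-Ty,y\rangle=0.$$
Thus $\rho(g_k)y=y\pi(g_k)$ for every $k$, and $y$ is an intertwiner.
\end{proof}

\begin{theorem}[{\cite[Corollary 3.4]{S}}] \label{T:nuc}
Let $\A$ be a separable unital nuclear C*-algebra, and let $\N$ be an ultraproduct of $\text{II}_1$ factors, such as $\M^\omega$. Unital *-homomorphisms $\pi,\rho:\A\to\N$ with $\tau\circ\pi=\tau\circ\rho$ are unitarily equivalent. The same is true of normal unital *-homomorphisms from a countably generated hyperfinite finite von Neumann algebra.
\end{theorem}

\begin{proof}
If $z$ is an intertwiner, then $z^*z\in\pi(\A)'$ and $zz^*\in\rho(\A)'$, and the partial isometry in the polar decomposition of $z$ is an intertwiner. By Zorn's lemma there is an intertwining partial isometry $v$ with no proper intertwining extension. Suppose $v$ is not unitary. As $\N$ is finite, there is a partial isometry $w \neq 0$ with $w^*w=1-v^*v$ and $ww^*=1-vv^*=:p$. The maps
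$$\pi'(x)=w\pi(x)w^*,\qquad\rho'(x)=p\rho(x)$$
are unital *-homomorphisms into the ultraproduct $p\N p$. They induce the same trace, because $\tau(vv^*\rho(x))=\tau(v^*v\pi(x))$. Lemma \ref{L:nonzero} gives a nonzero $y\in p\N p$ intertwining them. Then $yw$ is a nonzero intertwiner of $\pi$ and $\rho$ in $(1-vv^*)\N(1-v^*v)$. Adding its partial isometry to $v$ contradicts maximality. So $v$ is unitary, and $\rho=\Ad v\circ\pi$.

For the last statement, restrict to a weakly dense separable unital AF subalgebra and use normality.
\end{proof}

\begin{remark}
Every automorphism of $\M^\omega$ preserves $\tau$, so it agrees with an inner automorphism on each separable nuclear C*-subalgebra and on each countably generated hyperfinite subalgebra. In particular it does so on each self-adjoint element. This is \cite[Corollary 3.6]{S}.
\end{remark}

\section{A hyperfinite postscript} \label{S:end}

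Nothing above depends on this section. We include it to show that the usual order of deduction can be reversed. One more standard fact is needed (\cite[Theorem 6.2.7]{BO}). Suppose a trace on a separable unital C*-algebra $\A\subset\B(\h)$ extends to a $\U(\A)$-invariant state on $\B(\h)$. Then there is a sequence of unital completely positive maps from $\A$ to matrix algebras that is asymptotically trace-preserving and asymptotically multiplicative in $\|\cdot\|_2$. These give a trace-preserving unital *-homomorphism $\A\to\RR^\omega$, where $\RR$ is the hyperfinite $\text{II}_1$ factor.

\begin{corollary}[Connes, \cite{C}]
Let $\M$ be a $\text{II}_1$ factor with separable predual, and suppose there is a conditional expectation $E:\B(L^2(\M))\to\M$. Then $\M$ is hyperfinite: every finite subset is arbitrarily close in $\|\cdot\|_2$ to a matrix subalgebra.
\end{corollary}

\begin{proof}
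Let $\A\subset\M$ be a weakly dense separable unital C*-subalgebra containing the given finite set. For the trace $\tau|_\A$ we have $\h=L^2(\M)$ and $\PP=\M$, and $\varphi=\tau\circ E$ satisfies \eqref{E:hyper}. This was the only use of nuclearity. The tracial state induced on $\A$ by a corner in the proof of Theorem \ref{T:nuc} is dominated by a multiple of $\tau$. It therefore extends to a normal trace on the factor $\M$, and equals $\tau$. So the conclusion of Theorem \ref{T:nuc} holds for trace-preserving maps on $\A$.

Choose a unital copy $\RR\subset\M$. The constant embedding $\A\to\M^\omega$ is then conjugate to a map into $\RR^\omega$. Looking at a suitable coordinate, we find that the finite set is as close as we wish to $u\RR u^*$ for some $u\in\U(\M)$, and hence to a matrix subalgebra.
\end{proof}

\end{document}
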